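\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmn}{\mathbb{R}^{m\times n}}
\newcommand{\na}{\nabla^{\alpha}}
\newcommand{\Sp}{S^{\alpha,p}}
\newcommand{\Spg}{S^{\alpha,p}_g(\Omega;\R^m)}
\newcommand{\F}{\mathcal{F}_\alpha}
\newcommand{\Frel}{\mathcal{F}^{\mathrm{rel}}_\alpha}
\newcommand{\fqc}{f^{\mathrm{qc}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Quasiconvexity and fractional gradients]{Quasiconvexity and fractional gradients:
A short proof of the characterization of lower semicontinuity}
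\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreisbeck and Sch\"onberger showed that an integral functional of the Riesz fractional
gradient, with values prescribed outside a bounded open set, is weakly lower
semicontinuous exactly when its integrand is quasiconvex over that set. We give a short
proof. For necessity, we perturb by trigonometric waves and average over their phase,
which reduces the limit passage to dominated convergence. Sufficiency follows from the
classical theorem of Acerbi and Fusco inside the set and from Fatou's lemma outside. A
Kato-type inequality allows the boundary to have positive measure. The same averaging
argument also gives the relaxation formula, without coercivity.
\end{abstract}

\maketitle

\section{Introduction}

Weak lower semicontinuity is the property that lets the direct method turn a bounded
minimizing sequence into a minimizer. For integrals of ordinary gradients with standard
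growth, it is equivalent to quasiconvexity of the integrand, by the work of
Morrey~\cite{Mor} and Acerbi \& Fusco~\cite{AF}. When it fails, the relaxed functional is
described by the quasiconvex envelope~\cite{Dac}.

A nonlocal version of this theory began with Shieh \& Spector~\cite{SS1,SS2}. It is based
on the Riesz fractional gradient of order $\alpha\in(0,1)$, which acts on bounded
Lipschitz maps $u:\R^n\to\R^m$ by
\begin{equation}\label{eq:def}
\na u(x)=\int_{\R^n}\bigl(u(x+h)-u(x)\bigr)\otimes K(h)\,dh,
\qquad K(h)=\mu_{n,\alpha}\frac{h}{|h|^{n+\alpha+1}},
\end{equation}
with a normalizing constant $\mu_{n,\alpha}>0$, and on $L^p$-maps by duality. Let
$\Sp(\R^n;\R^m)$ be the space of all $u\in L^p$ with $\na u\in L^p$. For $g$ in this space
and an open set $\Omega$, the admissible class is
\[
\Spg=\{u\in\Sp(\R^n;\R^m): u=g\text{ a.e.~in }\Omega^c\}.
\]
Lower semicontinuity in this setting was proved for convex integrands in~\cite{SS1,SS2},
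and for polyconvex ones by Bellido, Cueto \& Mora-Corral~\cite{BCM}. The exact condition
was found by Kreisbeck \& Sch\"onberger~\cite[Theorem~1.1]{KS}, and our aim is a simpler
proof of their result.

\begin{theorem}[Characterization of weak lower semicontinuity]\label{th:main}
Fix $\alpha\in(0,1)$, $p\in(1,\infty)$, a bounded open set $\Omega\subset\R^n$ and
$g\in\Sp(\R^n;\R^m)$. Let $f:\R^n\times\R^m\times\Rmn\to\R$ be a Carath\'eodory integrand
such that, for some $a\in L^1(\R^n)$ and $C>0$,
\begin{equation}\label{eq:growth}
0\le f(x,z,A)\le a(x)+C(|z|^p+|A|^p)\quad\text{for a.e.~$x$ and all $(z,A)$.}
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[$(i)$] $\F(u)=\int_{\R^n}f(x,u,\na u)\,dx$ is sequentially weakly lower
semicontinuous on $\Spg$;
\item[$(ii)$] $f(x,z,\cdot)$ is quasiconvex for a.e.~$x\in\Omega$ and all $z\in\R^m$.
\end{itemize}
\end{theorem}

The proof in~\cite{KS} translates between classical and fractional Sobolev functions in
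both directions. The same method underlies the later work on linear growth~\cite{Sch},
finite-horizon gradients~\cite{CKS} and $\Gamma$-convergence~\cite{BCCMP}. Its longest
part is necessity. There, a classical test sequence is transformed by a fractional
Laplacian and cut off with the help of a fractional Leibniz rule. The errors are removed
by Young measures, and the variables $(x,z)$ are frozen in a blow-up argument that uses
the theorems of Scorza-Dragoni and Tietze. None of these steps is needed below. Two
observations carry our proof.

First, plane waves diagonalize $\na$. For a trigonometric polynomial $\psi$ and
$\chi\in C_c^\infty(\Omega)$, the perturbations
\[
x\mapsto j^{-\alpha}\chi(x)\psi(jx+y)
\]
are admissible, and their fractional gradients can be read off from~\eqref{eq:def}. We do
not compute the limit of their energies for any one phase $y$. Instead we integrate over
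$y$, which makes the fast variable $jx$ disappear. Dominated convergence then applies to
the Carath\'eodory integrand as it stands.

Second, the fractional gradients of a weakly convergent sequence in $\Spg$ converge in
measure on all of $\Omega^c$. Strong convergence at a positive distance from $\Omega$ was
discovered in~\cite[Lemma~2.12]{KS}. This gives no information on $\partial\Omega$, so
that the exhaustion argument in~\cite[Theorem~4.1]{KS} needs $|\partial\Omega|=0$. A short
computation with a Kato-type inequality covers every bounded open set, as
Theorem~\ref{th:main} requires. Inside $\Omega$ we keep the idea of~\cite{KS} to write
$\na u$ as a gradient and appeal to the local theory, though without Young measures.

The averaging argument bounds from above the relaxed functional
\[
\Frel(u)=\inf\Bigl\{\liminf_{j\to\infty}\F(u_j): u_j\weakto u\text{ in }\Spg\Bigr\}.
\]
A few more lines therefore give~\cite[Theorem~1.2]{KS} as well, without the coercivity
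assumed there and without the classical relaxation theorem.

\begin{theorem}[Relaxation formula]\label{th:relax}
In the setting of Theorem~\ref{th:main}, let $f=f(A)$ be continuous with
$0\le f(A)\le C|A|^p$, and let $\fqc$ be its quasiconvex envelope. Then
\[
\Frel(u)=\int_\Omega\fqc(\na u)\,dx+\int_{\Omega^c}f(\na u)\,dx
\qquad\text{for all }u\in\Spg.
\]
\end{theorem}

Several of our devices are borrowed from other contexts. Modulated periodic oscillations
are standard in two-scale convergence~\cite{All} and in the theory of
$\mathcal A$-quasiconvexity~\cite{FM}. A uniformly distributed shift is the usual way to
make a periodic medium stationary~\cite{JKO}. The inequality in Step~3 of
Lemma~\ref{le:outside} is an elementary case of those of Kato~\cite{Kato} and C\'ordoba \&
C\'ordoba~\cite{CC}. Treating the index of a sequence as an extra variable, as in
Theorem~\ref{th:suff}, is familiar from lower closure theory, cf.~\cite{Bal}.

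Section~\ref{sec:prelim} states the results we quote, none of which is from~\cite{KS},
and proves the convergence on $\Omega^c$. Section~\ref{sec:conn} relates the two kinds of
gradients and contains the averaging argument. Theorems~\ref{th:main} and~\ref{th:relax}
are proved in Sections~\ref{sec:lsc} and~\ref{sec:relax}.

\section{Preliminaries and technical tools}\label{sec:prelim}

\subsection{Notation}
Throughout, $\alpha,p,\Omega,g$ and $f$ are as in Theorem~\ref{th:main}. We write
$Q=(0,1)^n$, $p'=p/(p-1)$, $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $\one_E$ for the
indicator function of $E$. Functions on $\Omega$ are extended by zero. The countable set
of $Q$-periodic trigonometric polynomials $\R^n\to\R^m$ with rational coefficients is
denoted by $\Pc$. Constants $C$ may vary from line to line.

\subsection{Quasiconvexity}
A continuous function $W:\Rmn\to\R$ is quasiconvex if
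$W(A)\le\int_QW(A+\nabla\phi)\,dy$ for all $A\in\Rmn$ and
$\phi\in W_0^{1,\infty}(Q;\R^m)$. Extend such a $\phi$ periodically. The gradients of its
Fej\'er means are uniformly bounded and converge to $\nabla\phi$ in $L^1(Q)$, and a small
perturbation makes the coefficients rational. Hence, for every continuous $W$,
\begin{equation}\label{eq:fejer}
\inf_{\phi\in\Pc}\int_QW(A+\nabla\phi)\,dy
\le\inf_{\phi\in W_0^{1,\infty}(Q;\R^m)}\int_QW(A+\nabla\phi)\,dy.
\end{equation}
From the local theory, Theorem~\ref{th:main} needs only the following result.

\begin{theorem}[{Acerbi \& Fusco~\cite[Theorem~II.4]{AF}}]\label{th:AF}
Let $B\subset\R^n$ be a ball and let $G:B\times\R^d\times\R^{d\times n}\to\R$ be a
Carath\'eodory integrand, quasiconvex in its last variable, with
$0\le G(x,s,M)\le b(x)+C(|s|^p+|M|^p)$ and $b\in L^1(B)$. Then
$v\mapsto\int_BG(x,v,\nabla v)\,dx$ is sequentially weakly lower semicontinuous on
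$W^{1,p}(B;\R^d)$.
\end{theorem}

\subsection{Fractional calculus and fractional Sobolev spaces}
The constant $\mu_{n,\alpha}$ is chosen so that $\na$ has the Fourier symbol
$\mathrm i|\xi|^{\alpha-1}\xi$, see~\cite{SS1,Sil}. In other words,
\begin{equation}\label{eq:symbol}
\na e^{\mathrm i\xi\cdot x}=|\xi|^{\alpha-1}\,\nabla e^{\mathrm i\xi\cdot x}
\qquad\text{for }\xi\ne0.
\end{equation}
Every $\chi\in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{eq:decay}
\int_{\R^n}\frac{|\chi(x+h)-\chi(x)|}{|h|^{n+\alpha}}\,dh\le C(\chi)\,(1+|x|)^{-n-\alpha}.
\end{equation}
Indeed, the numerator is at most $2\|\chi\|_{C^1}\min\{1,|h|\}$. For large $|x|$ it equals
$|\chi(x+h)|$ and vanishes unless $|h|\ge|x|/2$.

The weak fractional gradient of $u\in L^p(\R^n)$ is defined by
\begin{equation}\label{eq:weak}
\int_{\R^n}\rho\,\na u\,dx=-\int_{\R^n}u\,\na\rho\,dx
\qquad\text{for all }\rho\in C_c^\infty(\R^n),
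\end{equation}
and componentwise for vector-valued maps. It agrees with~\eqref{eq:def} on
$C_c^\infty(\R^n)$. The norm of $\Sp(\R^n)$ is $\|u\|_p+\|\na u\|_p$, and $u_j\weakto u$
means that $u_j\weakto u$ and $\na u_j\weakto\na u$ in $L^p$.

We quote two facts about this space. The first is that $\Sp(\R^n)$ is the Bessel potential
space $(1-\Delta)^{-\alpha/2}L^p(\R^n)$, with an equivalent norm; in particular,
$C_c^\infty(\R^n)$ is dense in it. See~\cite[Theorem~1.7]{SS1}
and~\cite[Appendix~A]{BCCS}. For the second, put
$k_\eps(h)=\one_{\{|h|>\eps\}}|h|^{-n-\alpha}$ and $c_\eps=\|k_\eps\|_1$, and consider the
truncated fractional Laplacian
\[
D_\eps w(x)=\int_{|h|>\eps}\frac{w(x)-w(x+h)}{|h|^{n+\alpha}}\,dh
=c_\eps w(x)-(k_\eps*w)(x).
\]
By a theorem of Stein (\cite{St61}, \cite[Chapter~V, \S6.10]{St70}), $D_\eps w$ converges
in $L^p(\R^n)$ as $\eps\to0$ for every $w$ in the Bessel potential space. The uniform
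boundedness principle then gives
\begin{equation}\label{eq:stein}
\sup_{\eps>0}\|D_\eps w\|_p\le C\|w\|_{\Sp(\R^n)}.
\end{equation}

\subsection{Complementary values}
The next lemma explains why no convexity is needed outside $\Omega$. Its first assertion
is the known compact embedding~\cite{SS2}.

\begin{lemma}\label{le:outside}
Let $w_j\weakto0$ in $\Sp(\R^n)$ with $w_j=0$ a.e.~in $\Omega^c$. Then $w_j\to0$ in
$L^p(\R^n)$ and $\na w_j\to0$ in $L^1(\Omega^c;\R^n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:stein}, $L:=\sup_{j,\eps}\|D_\eps w_j\|_p$ is finite.

\textit{Step 1.} As $k_\eps\in L^{p'}(\R^n)$, the functions $k_\eps*w_j$ are bounded
uniformly in $j$ and tend to zero pointwise, hence in $L^p(\Omega)$. Since
$c_\eps w_j=D_\eps w_j+k_\eps*w_j$, we get $\limsup_j\|w_j\|_p\le L/c_\eps$. Letting
$\eps\to0$ shows that $w_j\to0$ in $L^p(\R^n)$, and so also in $L^1(\R^n)$.

\textit{Step 2.} Let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$ be standard mollifiers.
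Scaling and~\eqref{eq:decay} give
$|\na\rho_\delta(h)|=\delta^{-n-\alpha}|\na\rho(h/\delta)|\le C|h|^{-n-\alpha}$. Testing
\eqref{eq:weak} with $\rho_\delta(\cdot-x)$ and letting $\delta\to0$, we find
\begin{equation}\label{eq:pointwise}
|\na w_j(x)|\le C\int_{\R^n}\frac{|w_j(x+h)|}{|h|^{n+\alpha}}\,dh
=C\lim_{\eps\to0}(k_\eps*|w_j|)(x)\qquad\text{for a.e.~}x.
\end{equation}

\textit{Step 3.} Since $k_\eps\ge0$, we have the Kato-type inequality
\[
D_\eps|w_j|\le c_\eps|w_j|-|k_\eps*w_j|\le|D_\eps w_j|.
\]
Let $\chi\in C_c^\infty(\Omega;[0,1])$ and $\eta=1-\chi$. Almost everywhere in $\Omega^c$,
we have $k_\eps*|w_j|=-\eta D_\eps|w_j|$. As $k_\eps$ is even,
$\int_{\R^n}\eta D_\eps|w_j|\,dx=\int_{\R^n}|w_j|D_\eps\eta\,dx$. Therefore
\begin{align*}
\int_{\Omega^c}k_\eps*|w_j|\,dx
&=\int_\Omega\eta\,D_\eps|w_j|\,dx-\int_{\R^n}|w_j|\,D_\eps\eta\,dx\\
&\le L\|\eta\|_{L^{p'}(\Omega)}+C(\chi)\|w_j\|_1,
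\end{align*}
where $C(\chi)$ comes from~\eqref{eq:decay} and does not depend on $\eps$. Let $\eps\to0$,
using monotone convergence and~\eqref{eq:pointwise}, and then let $j\to\infty$. This gives
\[
\limsup_{j\to\infty}\int_{\Omega^c}|\na w_j|\,dx\le CL\,\|1-\chi\|_{L^{p'}(\Omega)}.
\]
The right-hand side can be made arbitrarily small, because $\Omega$ is open and bounded
and $p'<\infty$.
\end{proof}

\begin{remark}
We use the second assertion only to get a.e.~convergence in $\Omega^c$ along a
subsequence. If $|\partial\Omega|=0$, this already follows from~\eqref{eq:pointwise} and
the compact embedding. Step~3, and with it the need for~\eqref{eq:stein}, is due only to
boundaries of positive measure.
\end{remark}

\section{Connections between classical and fractional gradients}\label{sec:conn}

Two elementary cases of the correspondence in~\cite[Propositions~3.1 and~3.3]{KS} suffice
for us. Both follow directly from~\eqref{eq:symbol}.

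\begin{lemma}\label{le:conn}\leavevmode
\begin{itemize}
\item[$(i)$] For each ball $B$ there is a bounded linear map
$T:\Sp(\R^n;\R^m)\to W^{1,p}(B;\R^m)$ with $\nabla Tu=\na u$ in $B$.
\item[$(ii)$] For each $\phi\in\Pc$ there is a $Q$-periodic trigonometric polynomial
$\psi:\R^n\to\R^m$ with $\na\psi=\nabla\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\R^n;\R^m)$, the smooth map $v$ with
$\hat v=|\xi|^{\alpha-1}\hat u$ satisfies $\nabla v=\na u$. Let $Tu$ be $v$ minus its mean
over $B$. Then $T$ is bounded by Poincar\'e's inequality and extends by density. For
$(ii)$, multiply the coefficient of each $e^{\mathrm i\xi\cdot x}$ in $\phi$ by
$|\xi|^{1-\alpha}$.
\end{proof}

The following estimate is the source of both necessity and relaxation.

\begin{proposition}[Averaging over the phase]\label{pr:average}
Let $\Phi(x,y)=\sum_{i=1}^N\chi_i(x)\nabla\phi_i(y)$ with $\chi_i\in L^\infty(\Omega)$ and
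$\phi_i\in\Pc$. Then every $u\in\Spg$ satisfies
\begin{equation}\label{eq:average}
\Frel(u)\le\int_{\R^n}\int_Qf\bigl(x,u(x),\na u(x)+\Phi(x,y)\bigr)\,dy\,dx.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:growth}, the right-hand side is continuous under bounded a.e.~convergence of
the $\chi_i$. We may thus assume that $\chi_i\in C_c^\infty(\Omega)$. Choose $\psi_i$ with
$\na\psi_i=\nabla\phi_i$ by Lemma~\ref{le:conn}\,$(ii)$, and set
\[
\Psi(x,y)=\sum_{i=1}^N\chi_i(x)\psi_i(y),\qquad w_j^y(x)=j^{-\alpha}\Psi(x,jx+y).
\]
Then $w_j^y\in C_c^\infty(\Omega;\R^m)$. Writing
$\chi_i(x+h)=\chi_i(x)+(\chi_i(x+h)-\chi_i(x))$ in~\eqref{eq:def} yields
\[
\na w_j^y(x)=(\Phi+R_j)(x,jx+y),
\]
where
\[
R_j(x,y)=j^{-\alpha}\sum_{i=1}^N\int_{\R^n}\bigl(\chi_i(x+h)-\chi_i(x)\bigr)\,
\psi_i(y+jh)\otimes K(h)\,dh.
\]
The maps $\Phi$, $\Psi$ and $R_j$ are continuous and $Q$-periodic in $y$.
By~\eqref{eq:decay},
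\begin{equation}\label{eq:dominate}
|\Phi(x,y)|+|\Psi(x,y)|+j^\alpha|R_j(x,y)|\le C(1+|x|)^{-n-\alpha}.
\end{equation}
For fixed $y$, it follows that $w_j^y\to0$ in $L^p$ and that $\na w_j^y$ is bounded in
$L^p$. Hence $w_j^y\weakto0$ in $\Sp(\R^n;\R^m)$ by~\eqref{eq:weak}, and so
$\Frel(u)\le\liminf_j\F(u+w_j^y)$.

Integrate this inequality over $y\in Q$ and apply the theorems of Fatou and Tonelli. For
fixed $x$, periodicity lets us replace $jx+y$ by $y$ in the inner integral. We obtain
\[
\Frel(u)\le\liminf_{j\to\infty}\int_{\R^n}\int_Q
f\bigl(x,\,u(x)+j^{-\alpha}\Psi(x,y),\,\na u(x)+(\Phi+R_j)(x,y)\bigr)\,dy\,dx.
\]
In view of~\eqref{eq:growth} and~\eqref{eq:dominate}, dominated convergence
gives~\eqref{eq:average}.
\end{proof}

\section{Characterization of weak lower semicontinuity}\label{sec:lsc}

We prove the two implications of Theorem~\ref{th:main} in turn.

\begin{theorem}[Sufficiency]\label{th:suff}
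In Theorem~\ref{th:main}, $(ii)$ implies $(i)$.
\end{theorem}

\begin{proof}
Let $u_j\weakto u$ in $\Spg$, and pass to a subsequence along which $\F(u_j)$ tends to its
lower limit. Apply Lemma~\ref{le:outside} to the components of $u_j-u$. After a further
extraction,
\[
U:=|u|+\sum_j|u_j-u|\in L^p(\R^n)\qquad\text{and}\qquad
\na u_j\to\na u\ \text{ a.e.~in }\Omega^c.
\]
In particular, $u_j\to u$ a.e., and Fatou's lemma gives
\begin{equation}\label{eq:out}
\int_{\Omega^c}f(x,u,\na u)\,dx\le\liminf_{j\to\infty}\int_{\Omega^c}f(x,u_j,\na u_j)\,dx.
\end{equation}

To treat $\Omega$, we turn the index into a variable. Set $\zeta(x,1/j)=u_j(x)$ and
$\zeta(x,0)=u(x)$. Extend $\zeta(x,\cdot)$ affinely between consecutive points $1/j$, and
by constants outside $[0,1]$. For a.e.~$x$, this function is continuous on $\R$ and
bounded by $U(x)$. For $s\in\R^{1+m}$ and $M\in\R^{(1+m)\times n}$, define
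\[
G(x,s,M)=\one_\Omega(x)\,f\bigl(x,\zeta(x,s_1),M'\bigr),
\]
where $M'$ consists of the last $m$ rows of $M$. On a ball $B\supset\Omega$, this
integrand meets the hypotheses of Theorem~\ref{th:AF} with $b=a+CU^p$. By
Lemma~\ref{le:conn}\,$(i)$, we have $(1/j,Tu_j)\weakto(0,Tu)$ in $W^{1,p}(B;\R^{1+m})$.
For this sequence, Theorem~\ref{th:AF} reads
\[
\int_\Omega f(x,u,\na u)\,dx\le\liminf_{j\to\infty}\int_\Omega f(x,u_j,\na u_j)\,dx.
\]
Adding~\eqref{eq:out} completes the proof.
\end{proof}

For the converse, admissible maps must reach every pair $(z,A)$ at a given point. This
is~\cite[Lemma~4.3]{KS}, where explicit functions are constructed. Linear algebra is
enough.

\begin{lemma}\label{le:onto}
For every $x\in\Omega$, the linear map $J_xw=(w(x),\na w(x))$ from
$C_c^\infty(\Omega;\R^m)$ to $\R^m\times\Rmn$ is onto.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. Let $(c,e)\in\R\times\R^n$ be orthogonal to the range of
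$J_x$. By~\eqref{eq:def}, $\int_{\R^n} w(x+h)\,e\cdot K(h)\,dh=0$ for all
$w\in C_c^\infty(\Omega\setminus\{x\})$. Hence $e\cdot h=0$ for all small $h$, so $e=0$.
Any $w$ with $w(x)\neq0$ then shows that $c=0$.
\end{proof}

\begin{theorem}[Necessity]\label{th:nec}
In Theorem~\ref{th:main}, $(i)$ implies $(ii)$.
\end{theorem}

\begin{proof}
By $(i)$, $\Frel=\F$. Let $u\in\Spg$ and $\phi\in\Pc$. Apply Proposition~\ref{pr:average}
with $\Phi=\one_E(x)\nabla\phi(y)$, where $E\subset\Omega$ is measurable. The integrals
over $E^c$ are finite and cancel. Since $E$ is arbitrary,
\begin{equation}\label{eq:qc}
f(x,z,A)\le\int_Qf\bigl(x,z,A+\nabla\phi(y)\bigr)\,dy
\end{equation}
holds at $(z,A)=(u(x),\na u(x))$ for a.e.~$x\in\Omega$.

Now take $u=g+w$, with $w$ in a countable $C^1$-dense subset $\mathcal D$ of
$C_c^\infty(\Omega;\R^m)$. For all $x\in\Omega$ outside a single null set,
$f(x,\cdot,\cdot)$ is continuous and~\eqref{eq:qc} holds for all $\phi\in\Pc$ and all
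\[
(z,A)\in\bigl(g(x),\na g(x)\bigr)+J_x\mathcal D.
\]
These pairs are dense in $\R^m\times\Rmn$, because $J_x$ is onto and continuous in the
$C^1$-norm. So~\eqref{eq:qc} holds for all $(z,A)$, and $f(x,z,\cdot)$ is quasiconvex
by~\eqref{eq:fejer}.
\end{proof}

\section{Relaxation}\label{sec:relax}

For continuous $f:\Rmn\to[0,\infty)$, the envelope $\fqc$ is continuous and quasiconvex,
and $0\le\fqc\le f$. By Dacorogna's formula, $\fqc(A)$ equals the right-hand side
of~\eqref{eq:fejer} with $W=f$. See~\cite[Theorems~5.3 and~6.9]{Dac} for these facts.

\begin{proof}[Proof of Theorem~\ref{th:relax}]
The functional with integrand $\one_\Omega\fqc+\one_{\Omega^c}f$ lies below $\F$ and is
sequentially weakly lower semicontinuous by Theorem~\ref{th:suff}. Hence it lies below
$\Frel$.

For the opposite inequality, enumerate $\Pc=\{\phi_1,\phi_2,\dots\}$ with $\phi_1=0$, and
put $f_i(A)=\int_Qf(A+\nabla\phi_i)\,dy$. Given $u$ and $N$, let $E_i$ be the set of
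$x\in\Omega$ for which $i$ is the first index in $\{1,\dots,N\}$ that minimizes
$f_i(\na u(x))$. Proposition~\ref{pr:average} with $\chi_i=\one_{E_i}$ gives
\[
\Frel(u)\le\int_\Omega\min_{i\le N}f_i(\na u)\,dx+\int_{\Omega^c}f(\na u)\,dx.
\]
As $N\to\infty$, the minimum decreases from $f$ to $\inf_if_i$, which is at most $\fqc$
by~\eqref{eq:fejer}. The claim follows by dominated convergence.
\end{proof}

\end{document}
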